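# Local times and slices of prevalent Weierstrass functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_g(x)=\sum_{k\ge0}b^{-\alpha k}g(b^kx)$, where $b\ge2$ is an integer and $0<\alpha<1$. For a prevalent Lipschitz function $g$ on the circle, we prove that the occupation measure of $W_g$ has a density of class $C^\gamma$ for every $\gamma<(1-\alpha)/(2\alpha)$. Every level set has Assouad dimension at most $1-\alpha$. Apart from a compact set of levels of dimension less than one, every nonempty level set has positive and finite $(1-\alpha)$-dimensional Hausdorff measure. The same holds for slices in all non-vertical directions simultaneously. This proves a conjecture of Anttila, Bárány and Käenmäki. The exceptional levels cannot be removed: on suitable open sets of $g$, the interior levels attained exactly twice have Hausdorff dimension arbitrarily close to one.

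## 1. Introduction

Throughout, an integer $b\ge2$ and a number $0<\alpha<1$ are fixed, and
$$\lambda=b^{-\alpha},\qquad \kappa=\frac1{b\lambda}=b^{\alpha-1},\qquad \gamma_*=\frac{1-\alpha}{2\alpha}.$$
Let $\mathbb T=\mathbb R/\mathbb Z$, and equip $\mathrm{Lip}(\mathbb T)$ with the norm $\|g\|=\|g\|_\infty+\mathrm{Lip}(g)$. Put
$$W_g(x)=\sum_{k\ge0}\lambda^kg(b^kx).$$
The *occupation measure* of a function $f:[0,1]\to\mathbb R$ is the image of Lebesgue measure under $f$. Its density, when it exists, is the *local time* of $f$.

Prevalence is meant in the sense of Hunt, Sauer and Yorke [HSY], from which we use three facts. A Borel set $\mathcal R$ is prevalent if there is a finite-dimensional subspace $\mathcal P$ such that, for every $g$, we have $g+P\in\mathcal R$ for almost every $P\in\mathcal P$. Countable intersections of prevalent sets are prevalent. Prevalent sets are dense.

### Previous results

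Anttila, Bárány and Käenmäki [ABK, Conjecture 1.7] conjectured two properties of a prevalent $g$ when $\alpha<1/2$. Every level set of $W_g$ should have upper box dimension at most $1-\alpha$, and Lebesgue almost every level in the range should have a level set of Hausdorff dimension $1-\alpha$.

The best results I know of are due to Buczolich, Käenmäki and Maga [BKM]. They obtained the following for prevalent $g$.

* If $\alpha<1/2$, every level set has upper box dimension at most $1-\alpha$, and the local time is bounded and continuous.
* For every $\alpha$, the local time exists and lies in $L^2$. The level set has Hausdorff dimension $1-\alpha$ for almost every level with respect to the occupation measure, hence for a set of levels of positive Lebesgue measure.

They asked the following questions [BKM, Section 4].

1. Does the dimension equal $1-\alpha$ for Lebesgue almost every level in the range? Does it for every interior level?
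2. Is the local time continuous when $\alpha\ge1/2$? Is it more regular than continuous?
3. Are the projections of the graph measure absolutely continuous in every direction? Do the analogues of questions 1 and 2 hold in all non-vertical directions at once?

For individual $g$ satisfying a non-degeneracy condition, Chrontsios-Garitsis [CG] proved that the level sets have Assouad dimension less than $1$ and the graph has Assouad dimension less than $2$. The Hausdorff dimension of the graph is known to be $2-\alpha$ in great generality; see Shen [Sh], Ren and Shen [RS], and Liu [Li] and the references there.

### New results

For $\theta,y\in\mathbb R$ put
$$f_\theta(x)=W_g(x)-\theta x\quad(0\le x\le1),\qquad E_{\theta,y}=f_\theta^{-1}(y).$$
The set $E_{\theta,y}$ is similar to the intersection of the graph with the line of slope $\theta$ and intercept $y$. Level sets correspond to $\theta=0$. For non-integer $\gamma>0$, $C^\gamma$ denotes the Hölder space $C^{\lfloor\gamma\rfloor,\gamma-\lfloor\gamma\rfloor}$.

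**Theorem 1.** *Let $b\ge2$ and $0<\alpha<1$. A prevalent $g\in\mathrm{Lip}(\mathbb T)$ has the following properties for all $\theta\in\mathbb R$ simultaneously. The constants depend on $g$ and are locally uniform in $\theta$.*

(i) *The function $f_\theta$ has a local time $L_\theta(y)$ that is jointly continuous in $(\theta,y)$. Moreover $L_\theta\in C^\gamma(\mathbb R)$ for every $0<\gamma<\gamma_*$.*

(ii) *For every $y$, every interval $J$ and $0<r\le|J|\le1$, the set $E_{\theta,y}\cap J$ can be covered by $C(|J|/r)^{1-\alpha}$ intervals of length $r$. In particular, every $E_{\theta,y}$ has Assouad dimension, and hence upper box dimension, at most $1-\alpha$.*

(iii) *For every $y$,*
$$C^{-1}L_\theta(y)\le\mathcal H^{1-\alpha}(E_{\theta,y})\le CL_\theta(y).$$

(iv) *The set $Z_\theta=\{y\in f_\theta([0,1]):L_\theta(y)=0\}$ is compact and has upper box dimension less than $1$. For every $y\in f_\theta([0,1])\setminus Z_\theta$, and so for Lebesgue almost every $y$ in the range,*
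$$0<\mathcal H^{1-\alpha}(E_{\theta,y})<\infty .$$

(v) *The graph of $W_g$ over $[0,1]$ has positive and finite $\mathcal H^{2-\alpha}$ measure, and its Assouad dimension is $2-\alpha$.*

This proves the conjecture of [ABK], for all $0<\alpha<1$. It answers positively questions 2 and 3 as far as they concern local times, and the first half of question 1 in every non-vertical direction. The exponent $\gamma_*$ is the one familiar from local times of fractional Brownian motion of index $\alpha$.

For each fixed $\gamma$, the exceptional $g$ even have infinite codimension. Let $\mathcal P_D$ be the space of real trigonometric polynomials of degree at most $D$.

**Theorem 2.** *For each non-integer $\gamma\in(0,\gamma_*)$ there is a Borel set $\mathcal R_\gamma\subset\mathrm{Lip}(\mathbb T)$ with the following properties.*

(a) *For every $K\ge1$, all sufficiently large $D$ (depending only on $b,\alpha,\gamma,K$) and every $g\in\mathrm{Lip}(\mathbb T)$,*
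$$\dim_H\{P\in\mathcal P_D:g+P\notin\mathcal R_\gamma\}\le\dim\mathcal P_D-K.$$

(b) *Every $g\in\mathcal R_\gamma$ satisfies* (i) *for this $\gamma$, and satisfies* (ii)–(v).

Theorem 1 follows by taking $K=1$ and intersecting the sets $\mathcal R_\gamma$ along a sequence $\gamma\uparrow\gamma_*$. Since the perturbations are trigonometric polynomials, Theorem 1 also holds for prevalent $g\in C^r(\mathbb T)$, $1\le r\le\infty$. The theorems make no assertion about any particular $g$, such as $\cos2\pi x$.

The second half of question 1 has a negative answer for all $b$ and $\alpha$.

**Theorem 3.** *For every $\tau<1$ there is a nonempty open set $\mathcal U\subset\mathrm{Lip}(\mathbb T)$, containing smooth functions, such that every $g\in\mathcal U$ satisfies*
$$\dim_H\{y\in\operatorname{int}W_g(\mathbb T):\ W_g^{-1}(y)\subset\mathbb T\text{ has exactly two points}\}>\tau .$$

Prevalent sets are dense. So the bound $1$ on the dimension of $Z_0$ in Theorem 1(iv) cannot be replaced by any smaller constant depending only on $b$ and $\alpha$.

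### Method

The proofs in [ABK, BKM] use two-point estimates. We estimate moments of arbitrarily high order, following the Gaussian method for local times of Berman [Be]; see also [GH], and [GG] for its use in prevalence problems.

Berman's hypothesis of local nondeterminism is not available here. For example, $W_g(x+1/b)-W_g(x)=g(x+1/b)-g(x)$ is Lipschitz, so increments at different places can be almost perfectly correlated. The main new ingredient is a substitute, Proposition 5, which shows that approximate linear relations between values of $W_g$ are rare.

The counting argument in Section 5 extends [ABK, Lemma 3.1]. Connections between bounded projected densities and Hausdorff measures of slices appear in [Ke, Ba]. The proof of Theorem 3 uses Newhouse's idea that thick Cantor sets intersect stably; compare [HKY].

## 2. Rescaling

A *$b$-adic interval of generation $n\ge0$ and index $a$* is $I=[ab^{-n},(a+1)b^{-n})$, where $0\le a<b^n$ is an integer. A $b$-adic cube is a product of such intervals of one generation. For $x\in[0,1]$ define
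$$F_I^g(x)=\lambda^{-n}\Big[W_g\Big(\frac{a+x}{b^n}\Big)-W_g\Big(\frac a{b^n}\Big)\Big]=\sum_{k\ge-n}\lambda^k\big[g(b^k(a+x))-g(b^ka)\big].\tag{1}$$
The $k$th term has modulus at most $\lambda^k\operatorname{osc}g$. For $k<0$ it also has modulus at most $\kappa^{|k|}\mathrm{Lip}(g)$. Hence, with $C=C(b,\alpha)$,
$$\|F_I^g\|_\infty\le C\|g\|,\qquad \operatorname{osc}_{\bar I}W_g\le C\|g\|\,|I|^\alpha.\tag{2}$$

Suppose $n'\le n$, and let $I'$ have generation $n'$ and index $a\bmod b^{n'}$. The terms with $k\ge-n'$ in (1) are the same for $I$ and $I'$. Therefore
$$\|F_I^g-F_{I'}^g\|_\infty\le C\kappa^{n'}\|g\|.\tag{3}$$

Equip $\mathcal P_D$ with the inner product of $L^2(\mathbb T)$. Define the continuous curve $\Phi_I:[0,1]\to\mathcal P_D$ by
$$\langle\Phi_I(x),P\rangle=F_I^P(x)\qquad(P\in\mathcal P_D).$$
Let $z$ be the left endpoint of a $b$-adic interval of generation $m$. By (1), there is a $b$-adic interval $I^*\subset I$ such that
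$$\Phi_I(z+b^{-m}u)=\Phi_I(z)+\lambda^m\Phi_{I^*}(u)\qquad(0\le u\le1).\tag{4}$$

## 3. Approximate linear relations are rare

Let $\mathcal C_p=\{c\in\mathbb R^p:1\le|c_i|\le4\text{ for all }i\}$. The next lemma says that an approximate relation involving all of $p$ points leaves at most $\lfloor p/2\rfloor$ of them free.

**Lemma 4.** *Let $p\ge1$ and $\ell\ge0$ be integers, let $s>\lfloor p/2\rfloor$, and put $\delta=1/(4(\ell+1))$. There is an integer $m=m(b,\alpha,p,\ell,s)\ge1$ with the following property.*

*Let $D\ge b^{3m}$, let $I_1,\dots,I_p$ be $b$-adic intervals, and let $V\subset\mathcal P_D$ be a linear subspace of dimension at most $\ell$. Put*
$$v(x,c)=\sum_{i=1}^pc_i\Phi_{I_i}(x_i),\qquad S=\{(x,c)\in[0,1]^p\times\mathcal C_p:\operatorname{dist}(v(x,c),V)\le\delta\}.$$
*Then the projection of $S$ to $[0,1]^p$ meets at most $b^{ms}$ $b$-adic cubes of generation $m$.*

*Proof.* We may assume that $S$ is nonempty.

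*Step 1: replacing $V$ by finitely many points of $S$.* Let $\Pi$ be the orthogonal projection onto $V$. The compact set $\Pi v(S)$ spans a space of dimension $\ell'\le\ell$. Choose $(x^t,c^t)\in S$, $1\le t\le\ell'$, so that the vectors $\Pi v(x^t,c^t)$ span a parallelepiped of maximal volume. By Cramer's rule, every element of $\Pi v(S)$ is a linear combination of these vectors with coefficients in $[-1,1]$. (This is Auerbach's argument.) So for each $(x,c)\in S$ there are $w_t\in[-1,1]$ with
$$\Big\|v(x,c)-\sum_{t=1}^{\ell'}w_t\,v(x^t,c^t)\Big\|_2\le(\ell+1)\delta=\frac14.\tag{5}$$

*Step 2: test functions.* For $I$ of generation $n$ and index $a$, and for $u\in[0,1]$, let
$$O_I(u)=\{b^k(a+u)\bmod1:\ \max(-n,-m^2)\le k\le\sqrt m\}\subset\mathbb T.$$
At most $3m^2$ integers $k$ occur here. Call a point *far* from a subset of $\mathbb T$ if its distance from that subset is at least $b^{-m}$.

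For $z\in\mathbb T$ put
$$\phi_z(t)=\big(\cos^2\pi(t-z)\big)^{b^{3m}}.$$
Then $\phi_z\in\mathcal P_D$, $0\le\phi_z\le1$, $\phi_z(z)=1$ and $\mathrm{Lip}(\phi_z)\le2\pi b^{3m}$. Since $\cos t\le e^{-t^2/2}$ for $|t|\le\pi/2$, we also have $\phi_z(t)\le e^{-b^m}$ when $t$ is far from $z$. Let
$$\varepsilon_m=\sum_{k>\sqrt m}\lambda^k+2\pi b^{3m}\sum_{k>m^2}\kappa^k+e^{-b^m}\sum_{k\ge-m^2}\lambda^k .$$
Then $\varepsilon_m\to0$ as $m\to\infty$. Split (1) into the ranges $k>\sqrt m$, $k<-m^2$ and the rest. This gives
$$|F_I^{\phi_z}(u)|\le\varepsilon_m\quad\text{if $z$ is far from }O_I(0)\cup O_I(u),\tag{6}$$
$$F_I^{\phi_u}(u)\ge1-\varepsilon_m\quad\text{if $u$ is far from }O_I(0).\tag{7}$$
For (7) we used that all the values $\phi_u(b^k(a+u))$ are nonnegative, and that the one with $k=0$ equals $1$.

Let $A$ be the union of the sets $O_{I_j}(0)$ and $O_{I_j}(x_j^t)$ over $j\le p$ and $t\le\ell'$. It has at most $3m^2p(\ell+1)$ points. Take $m$ so large that $4p(\ell+1)\varepsilon_m\le1/2$. We claim that for every $(x,c)\in S$ and every $i$,
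$$x_i\text{ is within distance }b^{-m}\text{ of }A\cup\bigcup_{j\ne i}O_{I_j}(x_j).\tag{8}$$
Suppose not, and take the inner product of the vector in (5) with $\phi_{x_i}$. By (7), the term $c_i\Phi_{I_i}(x_i)$ contributes at least $1-\varepsilon_m$ in modulus. There are fewer than $p(\ell+1)$ other terms, and by (6) each contributes at most $4\varepsilon_m$. So the inner product has modulus at least $1/2$. This contradicts (5), because $\|\phi_{x_i}\|_2\le1$.

*Step 3: counting.* For each $i$, record a witness for (8). It is either a point of $A$, or a pair $(j,k)$ with $j\ne i$ that specifies a point of $O_{I_j}(x_j)$. There are at most $(3m^2p(\ell+2))^p$ possible records.

Fix a record, and draw an arrow $i\to j$ when the witness of $i$ is a pair $(j,k)$. This directed graph has no loops, and every out-degree is at most one. Its cycles are therefore disjoint and have length at least two, so there are at most $\lfloor p/2\rfloor$ of them. Mark one vertex on each cycle. There are at most $b^{m\lfloor p/2\rfloor}$ choices for the generation-$m$ intervals containing the marked coordinates.

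From any vertex, the arrows lead to a marked vertex or to a vertex whose witness is a point of $A$. We can therefore treat the unmarked vertices one at a time, so that whenever $i\to j$, the interval containing $x_j$ has already been chosen. When its turn comes, $x_i$ is confined by (8) to a known arc of length at most $(b^{\sqrt m}+2)b^{-m}$. This arc meets at most $b^{\sqrt m}+4$ intervals of generation $m$.

The total number of cubes is thus at most
$$\big(3m^2p(\ell+2)(b^{\sqrt m}+4)\big)^p\,b^{m\lfloor p/2\rfloor}.$$
This is at most $b^{ms}$ for large $m$. ∎

**Proposition 5.** *Let $p\ge1$, $\ell\ge0$ and $0<\beta<\lceil p/2\rceil/\alpha$. There are $D_0$ and $C$ such that, for all $D\ge D_0$, all $b$-adic intervals $I$, all subspaces $V\subset\mathcal P_D$ of dimension at most $\ell$, and all $r>0$,*
$$\mathcal L^p\Big\{x\in[0,1)^p:\ \min_{c\in\mathcal C_p}\operatorname{dist}\Big(\sum_ic_i\Phi_I(x_i),V\Big)\le r\Big\}\le Cr^\beta .$$

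*Proof.* Put $s=p-\alpha\beta$, so that $s>\lfloor p/2\rfloor$. Take $\delta$ and $m$ from Lemma 4 with $\ell+p$ in place of $\ell$, and let $D_0=b^{3m}$. Let $X$ be the set in question.

Suppose that $k\ge0$ and $r\le\delta\lambda^{km}$. Let $Q$ be a $b$-adic cube of generation $km$ with lower corner $z$, and put
$$V_Q=V+\operatorname{span}\{\Phi_I(z_1),\dots,\Phi_I(z_p)\}.$$
This space has dimension at most $\ell+p$. By (4), there are $b$-adic intervals $I_1,\dots,I_p$ such that every point $z+b^{-km}u\in X\cap Q$ satisfies
$$\min_{c\in\mathcal C_p}\operatorname{dist}\Big(\sum_ic_i\Phi_{I_i}(u_i),V_Q\Big)\le r\lambda^{-km}\le\delta .$$
By Lemma 4, $X$ meets at most $b^{ms}$ subcubes of $Q$ of generation $(k+1)m$.

Let $k_0\ge0$ be the least integer with $\delta\lambda^{k_0m}<r$. By induction, $X$ meets at most $b^{k_0ms}$ cubes of generation $k_0m$. Therefore
$$\mathcal L^p(X)\le b^{-k_0m(p-s)}=\lambda^{k_0m\beta}\le(r/\delta)^\beta.\qquad∎$$

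## 4. Moment estimates and proof of Theorem 2(a)

Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\psi$ be the real Schwartz function with $\widehat\psi(\xi)=\chi(\xi/2)-\chi(\xi)$. Then $|\widehat\psi|\le1$, and $\widehat\psi$ is supported in $\{1\le|\xi|\le4\}$.

Below, $N$ ranges over $1,2,4,8,\dots$. For continuous $f:[0,1]\to\mathbb R$, the Littlewood–Paley pieces of its occupation measure are
$$\Delta_Nf(y)=\int_0^1N\psi\big(N(y-f(x))\big)\,dx=\frac1{2\pi}\int_0^1\!\!\int_{\mathbb R}\widehat\psi(\xi/N)\,e^{i\xi(y-f(x))}\,d\xi\,dx .$$
The first formula gives
$$|\Delta_Nf(y)|\le CN,\qquad|\Delta_Nf(y)-\Delta_N\tilde f(\tilde y)|\le CN^2\big(\|f-\tilde f\|_\infty+|y-\tilde y|\big).\tag{9}$$

**Proposition 6.** *Let $0<\gamma_1<\gamma_*$ and let $p\ge2$ be even. There are $D_0$ and $C$ with the following property. If $D\ge D_0$ and $P$ is a standard Gaussian vector in $\mathcal P_D$, then*
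$$\mathbb E\,\big|\Delta_N(f+F_I^P)(y)\big|^p\le CN^{-p\gamma_1}$$
*for all continuous $f$, all $b$-adic $I$, and all $N$ and $y$.*

*Proof.* Choose $q\in(1,1/\alpha)$ and $0<\beta<p/(2\alpha)$ with $\beta/q'\ge p\gamma_1$, where $1/q+1/q'=1$. This is possible because $\beta/q'\to p\gamma_*$ as $q\uparrow1/\alpha$ and $\beta\uparrow p/(2\alpha)$.

For $x\in[0,1]^p$ put
$$\rho(x)=\min_{c\in\mathcal C_p}\Big\|\sum_ic_i\Phi_I(x_i)\Big\|_2,\qquad G(x)=\prod_{i=1}^p\operatorname{dist}\big(\Phi_I(x_i),\operatorname{span}\{\Phi_I(x_j):j<i\}\big).$$
Thus $G(x)^2$ is the Gram determinant of the vectors $\Phi_I(x_i)$.

Apply Proposition 5 with one point, subspaces of dimension at most $p$, and an exponent in $(q,1/\alpha)$. It gives
$$\int_0^1\operatorname{dist}(\Phi_I(u),V)^{-q}\,du\le C\qquad(\dim V\le p).$$
Integrating successively in $x_p,\dots,x_1$, we obtain
$$\int_{[0,1]^p}G(x)^{-q}\,dx\le C.\tag{10}$$
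Proposition 5 with $p$ points and $V=\{0\}$ gives $\mathcal L^p\{\rho\le r\}\le Cr^\beta$ for all $r>0$. Hence
$$\int_{[0,1]^p}e^{-q'N^2\rho(x)^2/4}\,dx\le CN^{-\beta}.\tag{11}$$

Now expand the $p$th power of the real number $\Delta_N(f+F_I^P)(y)$ using the Fourier formula, and take expectations. The factors involving $f$ and $y$ have modulus one. So the moment is at most
$$\int_{[0,1]^p}\int_{N\mathcal C_p}\exp\Big(-\frac12\Big\|\sum_i\xi_i\Phi_I(x_i)\Big\|_2^2\Big)\,d\xi\,dx .$$
Split the exponential into two equal factors. One is at most $e^{-N^2\rho(x)^2/4}$ on $N\mathcal C_p$. The other has integral $(4\pi)^{p/2}/G(x)$ over $\mathbb R^p$. By Hölder's inequality, (10) and (11), the moment is at most
$$C\int_{[0,1]^p}\frac{e^{-N^2\rho(x)^2/4}}{G(x)}\,dx\le CN^{-\beta/q'}\le CN^{-p\gamma_1}.\qquad∎$$

Write $F^g_{I,\theta}(x)=F_I^g(x)-\theta x$, and define
$$M_{N,R}(g)=\sup\big\{|\Delta_NF^g_{I,\theta}(y)|:\ I\text{ $b$-adic},\ |\theta|\le R,\ y\in\mathbb R\big\},$$
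$$\mathcal R_\gamma=\Big\{g\in\mathrm{Lip}(\mathbb T):\ \sup_NN^\gamma M_{N,R}(g)<\infty\text{ for every }R\in\mathbb N\Big\}.$$
By (2) and (9), each $M_{N,R}$ is finite and continuous on $\mathrm{Lip}(\mathbb T)$. Hence $\mathcal R_\gamma$ is Borel.

*Proof of Theorem 2(a).* Fix $\gamma_1\in(\gamma,\gamma_*)$ and put $\nu=2+1/(1-\alpha)$. Choose an even $p$ with
$$p(\gamma_1-\gamma)\ge(\nu+K)(\gamma+3).$$
Let $D$ be large enough for Proposition 6, and such that $d=\dim\mathcal P_D\ge K$. Fix $g$ and $R\in\mathbb N$. Constants below may depend on these data, but not on $N$. Put
$$B_N=\{P\in\mathcal P_D:\ \|P\|_2\le R,\ M_{N,R}(g+P)>N^{-\gamma}\}.$$
Every $P$ with $g+P\notin\mathcal R_\gamma$ lies in $\limsup_NB_N$ for some $R$. It therefore suffices to show that $\dim_H\limsup_NB_N\le d-K$.

By (2), there is a constant $A$ with $\|F^{g+P}_{I,\theta}\|_\infty\le A$ for all $I$, $|\theta|\le R$ and $\|P\|_2\le R+1$. Since $\psi$ decays rapidly, for large $N$ we have $|\Delta_NF^{g+P}_{I,\theta}(y)|\le N^{-\gamma}$ for all these parameters whenever $|y|\ge A+1$.

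Put $\eta=N^{-\gamma-3}$, and let $n$ be minimal with $\kappa^n\le\eta$. Fix $\eta$-nets of $[-R,R]$ and $[-A-1,A+1]$, each with at most $C/\eta$ points. Let $\mathcal N$ be the set of triples $(I,\theta,y)$ in which $I$ has generation at most $n$ and $\theta,y$ belong to these nets. Since $b^n\le C\eta^{-1/(1-\alpha)}$, we have $\#\mathcal N\le C\eta^{-\nu}$.

Suppose that $N$ is large and $P'$ is within distance $\eta$ of $B_N$. By (2), (3) and (9), some $(I,\theta,y)\in\mathcal N$ satisfies
$$|\Delta_NF^{g+P'}_{I,\theta}(y)|\ge N^{-\gamma}-CN^2\eta\ge\tfrac12N^{-\gamma}.$$
For each triple, apply Markov's inequality and Proposition 6 with $f=F^g_{I,\theta}$. The Gaussian density is bounded below on the ball of radius $R+1$. So the $\eta$-neighbourhood of $B_N$ has Lebesgue measure at most
$$C\eta^{-\nu}N^{-p(\gamma_1-\gamma)}\le C\eta^K .$$
Consequently $B_N$ can be covered by $C\eta^{K-d}$ balls of radius $2\eta$. For $t>d-K$ the series $\sum_N\eta^{K-d+t}$ converges, and so $\mathcal H^t(\limsup_NB_N)=0$. ∎

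## 5. From local times to slices: proof of Theorem 2(b)

Fix $g\in\mathcal R_\gamma$ and $R\in\mathbb N$, and let $|\theta|\le R$. Constants in this section depend only on $b,\alpha,\gamma,g,R$.

**Proof of (i).** Let $\mu$ be the occupation measure of $F=F^g_{I,\theta}$, and let $\check\chi$ be the inverse Fourier transform of $\chi$. In the sense of distributions,
$$\mu=\check\chi*\mu+\sum_N\Delta_NF .$$
Since $\|\Delta_NF\|_\infty\le CN^{-\gamma}$, the series converges uniformly in $(I,\theta,y)$. Its sum $h_{I,\theta}(y)$ is a density of $\mu$ and is jointly continuous in $(\theta,y)$.

The Fourier transform of $\Delta_NF$ is supported in $[-4N,4N]$. Bernstein's inequality therefore gives $\|(\Delta_NF)^{(j)}\|_\infty\le C_jN^{j-\gamma}$. So the series can be differentiated $k=\lfloor\gamma\rfloor$ times. For $0<t\le1$, an increment of length $t$ changes the $k$th derivative by at most
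$$Ct+C\sum_NN^{k-\gamma}\min(1,Nt)\le Ct^{\gamma-k}.$$
Thus $\|h_{I,\theta}\|_{C^\gamma}\le C$, uniformly in $I$ and $|\theta|\le R$. Taking $I=[0,1)$ proves (i).

**Local times on subintervals.** Write $f=f_\theta$ and $L=L_\theta$. If $I$ has generation $n$ and left endpoint $z$, then
$$f(z+b^{-n}u)=f(z)+\lambda^nF^g_{I,\kappa^n\theta}(u).$$
Hence the image of Lebesgue measure on $I$ under $f$ has the continuous density
$$L_I(y)=|I|^{1-\alpha}\,h_{I,\kappa^n\theta}\big((y-f(z))/|I|^\alpha\big).$$
With $\sigma=\min(\gamma,1/2)$, it follows that
$$0\le L_I\le C|I|^{1-\alpha},\qquad|L_I(y)-L_I(y')|\le C|I|^{1-\alpha}\Big(\frac{|y-y'|}{|I|^\alpha}\Big)^\sigma.\tag{12}$$
By continuity, $L_I$ vanishes outside $f(\bar I)$, and $L=\sum_IL_I$ at every point when the sum runs over one generation. By (2) there is $H\ge1$ with $\operatorname{osc}_{\bar I}f\le H|I|^\alpha$ for all $I$.

Let $I$ be $b$-adic, let $r=b^{-n}\le|I|$, and let $Y$ be a compact interval, possibly a single point. Let $n_r(I,Y)$ be the number of $b$-adic intervals $J\subset I$ of length $r$ with $f(\bar J)\cap Y\ne\emptyset$. Each such $J$ is mapped into $Y+[-Hr^\alpha,Hr^\alpha]$. Therefore
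$$n_r(I,Y)\le\frac1r\int_{Y+[-Hr^\alpha,Hr^\alpha]}L_I\ \le\ \frac Cr\,|I|^{1-\alpha}\big(|Y|+r^\alpha\big).\tag{13}$$

**Proof of (ii).** With $Y=\{y\}$, (13) gives $n_r(I,\{y\})\le C(|I|/r)^{1-\alpha}$. Any interval of length $t\le1$ has its part in $[0,1]$ covered by the closures of at most two $b$-adic intervals of length between $t$ and $bt$. This proves (ii).

**Proof of (iii).** The first inequality in (13), with $I=[0,1)$, gives
$$\mathcal H^{1-\alpha}(E_{\theta,y})\le\lim_{r\to0}r^{-\alpha}\int_{y-Hr^\alpha}^{y+Hr^\alpha}L=2H\,L(y).$$
Conversely, cover the compact set $E_{\theta,y}$ by finitely many open intervals $U_i$ of length at most $1$. For large $n$, every generation-$n$ interval $J$ whose closure meets $E_{\theta,y}$ lies in some $U_i$. Only these $J$ contribute to $L(y)=\sum_JL_J(y)$. Cover each $U_i\cap[0,1)$ by at most two $b$-adic intervals of length at most $b|U_i|$. Additivity and (12) then give
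$$L(y)\le C\sum_i|U_i|^{1-\alpha}.$$
Hence $L(y)\le C\mathcal H^{1-\alpha}(E_{\theta,y})$.

**Proof of (iv).** The set $Z_\theta$ is compact because $L$ is continuous. Let $y=f(x)\in Z_\theta$ and $0<r\le1$. Choose a $b$-adic interval $I$ with $x\in\bar I$ and $\lambda r\le H|I|^\alpha\le r$.

The function $L_I$ has integral $|I|$ and vanishes outside $f(\bar I)$, an interval of length at most $H|I|^\alpha$. So $\max L_I\ge|I|^{1-\alpha}/H$. By (12), $L_I$ is positive on an interval of length $cr$, for a constant $c>0$. This interval lies in $f(\bar I)\subset[y-r,y+r]$. It misses $Z_\theta$, because $L\ge L_I$.

Thus $Z_\theta$ is uniformly porous. It follows that there is an integer $M$ such that, whenever an interval of length at most $1$ is cut into $M$ equal parts, one part misses $Z_\theta$. Iterating gives
$$\overline{\dim}_BZ_\theta\le\frac{\log(M-1)}{\log M}<1 .$$
The rest of (iv) follows from (iii).

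**Proof of (v).** Take $\theta=0$. By (12), the lift of Lebesgue measure to the graph gives a rectangle $I\times Y$ mass at most $C|I|^{1-\alpha}|Y|$. It therefore gives a ball of radius $r$ mass at most $Cr^{2-\alpha}$. By the mass distribution principle, the graph has positive $\mathcal H^{2-\alpha}$ measure.

Now let $|I|=|Y|=t$ and $r=b^{-n}\le t$. The part of the graph in $\bar I\times Y$ lies in $n_r(I,Y)$ columns of width $r$. In each column it can be covered by $C\min(t,r^\alpha)/r$ squares of side $r$. We have $(t+r^\alpha)\min(t,r^\alpha)\le2tr^\alpha$, so by (13) the total number of squares is at most
$$Cr^{-2}t^{1-\alpha}\cdot tr^\alpha=C(t/r)^{2-\alpha}.$$
Hence the graph has finite $\mathcal H^{2-\alpha}$ measure and Assouad dimension at most $2-\alpha$. The Assouad dimension is at least the Hausdorff dimension, so it equals $2-\alpha$.

This completes the proofs of Theorems 2 and 1. ∎

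## 6. Levels attained twice: proof of Theorem 3

This section uses only (2), and its notation is independent of Sections 3–5. Let $T(x)=bx\bmod1$. We construct two Cantor sets, with $W_g$ increasing on one and decreasing on the other, whose images have very small gaps.

### Step 1: intervals with separated orbits

Fix an integer $h\ge1$ with $h/(h+2)>\alpha$. For a large integer $t$, consider the base-$b$ words
$$w=0^{h+3}\,1\,v_1\,01\,v_2\,01\cdots v_t\,01,$$
where the $v_i$ are arbitrary words of length $h$. There are $b^{ht}$ such words, each of length $m=h+4+t(h+2)$. Put
$$\Lambda=\lambda^m,\qquad q=\lceil1/\Lambda\rceil-1 .$$
Take $t$ so large that
$$b^{ht}\ge q\ge200,\qquad\frac{\log(q-168)}{\log(1/\Lambda)}>\tau.\tag{14}$$
Choose $q$ of the words, and let $n_1<\dots<n_q$ be the integers they represent. Put
$$a=b^{-h-3},\qquad J=[0,a],\qquad S_k(x)=b^{-m}(n_k+x).$$
The intervals $S_k(J)$ are disjoint and lie in $(a/b,a)$. We claim that
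$$T^iS_k(J)\subset(a,1-a)\qquad(0<i<m).\tag{15}$$
A point $x\in S_k(J)$ has an expansion beginning with $w\,0^{h+2}$, where $w$ is the $k$th chosen word. The digits in positions $i+1,\dots,i+h+2$ include a $0$, so $T^ix\le1-b^{-h-2}<1-a$. If $h+3\le i<m$, they also include a $1$, so $T^ix\ge b^{-h-2}>a$. If $1\le i\le h+3$, then $T^ix=b^ix>a$. This proves (15).

Regard $J^*=[-a,a]$ as an arc of $\mathbb T$, and put
$$U_0=\bigcup_k\big(S_k(J)\cup-S_k(J)\big),\qquad U_i=T^iU_0\quad(0<i<m).$$
Then $U_0\subset J^*$ and $T^mU_0=J^*$. For $0<i<m$, (15) shows that the orbit of a point of $U_i$ first lies in $J^*$ at time $m-i$. Hence $J^*,U_1,\dots,U_{m-1}$ are pairwise disjoint. Let $U=U_0\cup\dots\cup U_{m-1}$. It is a finite union of closed arcs.

### Step 2: a continuous model

Put
$$\omega=\frac{1-q\Lambda}{q+1}\in(0,\Lambda^2],\qquad y_k=k\omega+(k-1)\Lambda .$$
The $q$ intervals $[y_k,y_k+\Lambda]$ leave $q+1$ gaps of length $\omega$ in $[0,1]$.

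There is a continuous nondecreasing function $\varphi:J\to[0,1]$ with $\varphi(0)=0$ and $\varphi(a)=1$, which satisfies
$$\varphi(S_kx)=y_k+\Lambda\varphi(x)\qquad(x\in J)$$
and is affine on each component of $J\setminus\bigcup_kS_k(J)$. Indeed, these rules define a contraction, in the supremum norm, on the continuous nondecreasing functions with these end values.

Define $F(x)=\varphi(|x|)$ on $J^*$, and
$$F=2+\lambda^{m-i}F\circ T^{m-i}\quad\text{on }U_i\qquad(0<i<m).$$
Extend $F$ to $\mathbb T$ by linear interpolation. Then $F$ is continuous and $F\ge1$ outside $(-a,a)$.

Let $G=F-\lambda F\circ T$. The series defining $W_G$ telescopes, so $W_G=F$. Moreover
$$G=\begin{cases}y_k-2\lambda&\text{on }\pm S_k(J),\\ 2-2\lambda&\text{on }U_i,\ 0<i<m-1,\\ 2&\text{on }U_{m-1}.\end{cases}$$
So $G$ is constant on each of the finitely many components of $U$. For every $\varepsilon>0$ there is therefore a smooth function $g_0$ with $g_0=G$ on $U$ and $\|g_0-G\|_\infty<\varepsilon$. Let
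$$\mathcal U=\{g\in\mathrm{Lip}(\mathbb T):\|g-g_0\|<\varepsilon\}.$$

### Step 3: the model persists at all scales

A *cylinder of depth $n\ge0$* is an interval $Q=\pm S_{k_1}\circ\dots\circ S_{k_n}(J)$. It contains $q$ cylinders of depth $n+1$, its children. The closures of the $q+1$ remaining components of $Q$ are called *gaps of depth $n$*. The function $F$ is monotone on $Q$. It varies by $\Lambda^n$ over $Q$ and by $\omega\Lambda^n$ over each of these gaps. Let $K_+\subset J$ and $K_-\subset-J$ be the limiting Cantor sets.

Let $g\in\mathcal U$ and $W=W_g$. Then
$$W-F=W_{g-g_0}+W_{g_0-G}.$$
A cylinder $Q$ of depth $n$ lies, modulo $1$, in the closure of a $b$-adic interval of generation $mn$. By (2), $\operatorname{osc}_QW_{g-g_0}\le C\varepsilon\Lambda^n$. For $x\in Q$ we have $T^ix\in U$ for all $0\le i<mn$, so $|W_{g_0-G}(x)|\le\varepsilon\Lambda^n/(1-\lambda)$. We may therefore fix $\varepsilon$ so small that, for all $g\in\mathcal U$,
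$$\|W-F\|_\infty\le\frac\omega2,\qquad\operatorname{osc}_Q(W-F)\le\frac\omega2\Lambda^n\quad\text{for every cylinder $Q$ of depth $n$}.\tag{16}$$
This has three consequences.

(A) *$W$ is strictly increasing on $K_+$ and strictly decreasing on $K_-$.* Two distinct points of $K_+$, or of $K_-$, lie in a common cylinder of some depth $n$ and are separated by one of its gaps. Their $F$-values differ by at least $\omega\Lambda^n$, which exceeds the error in (16).

(B) *For a gap $\Gamma$ of depth $n$, the interval $W(\Gamma)$ has length at most $\frac32\omega\Lambda^n\le2\Lambda^{n+2}$.*

(C) *For a cylinder $Q$ of depth $n$, the interval $W(Q)$ has length at most $2\Lambda^n$. It contains the convex hull $Q^*$ of $W(Q\cap(K_+\cup K_-))$, and $|Q^*|\ge\Lambda^n/2$.* To see the last bound, compare points of the Cantor set in the first and last children of $Q$. Their $W$-values differ by at least $(1-2\Lambda-\frac52\omega)\Lambda^n$.

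By (A), the intervals $Q^*$ belonging to distinct cylinders of the same depth and sign are disjoint.

Now let $y\in[1/4,3/4]$. By (16), $W(0)<1/4$, and $W>3/4$ outside $(-a,a)$. So $y$ is interior to the range of $W$. It is attained in both $(0,a)$ and $(-a,0)$, and nowhere else.

Suppose in addition that $y$ belongs to none of the gap images $W(\Gamma)$. Then all its preimages lie in $K_+\cup K_-$, and by (A) there are exactly two of them. It remains to find many such $y$.

### Step 4: avoiding the gap images

Let $Y$ be a closed interval of length $\Lambda^{n+1}$. Suppose that $W(\Gamma)$ meets $Y$ for a gap $\Gamma$ of depth $n$, and let $Q$ be a cylinder of depth $n+1$ adjacent to $\Gamma$. By (B) and (C), $Q^*$ lies in the closed $3\Lambda^{n+1}$-neighbourhood of $Y$, an interval of length $7\Lambda^{n+1}$.

By (C) and disjointness, there are at most $14$ such cylinders of each sign. Each is adjacent to two gaps of depth $n$. Hence at most $56$ gaps of depth $n$ have images meeting $Y$.

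Since $q\Lambda<1$, the interval $Y$ contains $q$ disjoint closed intervals of length $\Lambda^{n+2}$. By (B), the image of a gap of depth $n$ meets at most three of them. So at least $q-168$ of them avoid the images of all gaps of depth $n$.

Start with an interval of length $\Lambda$ in $[1/4,3/4]$. Apply this construction for $n=0,1,2,\dots$, keeping exactly $q-168$ subintervals of each interval at each stage. The result is a Cantor set of levels that avoids all gap images.

Give equal mass to the $(q-168)^n$ disjoint intervals of length $\Lambda^{n+1}$ at stage $n$. Any interval of that length meets at most three of them. By the mass distribution principle and (14), the Cantor set has Hausdorff dimension at least
$$\frac{\log(q-168)}{\log(1/\Lambda)}>\tau .$$
By Step 3, each of its points is an interior level attained exactly twice. ∎

## References

[ABK] R. Anttila, B. Bárány, A. Käenmäki, *Level sets of prevalent Hölder functions*, Proc. Amer. Math. Soc. 153 (2025), 2023–2035.

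[Ba] B. Bárány, *Hausdorff measure of dominated planar self-affine sets with large dimension*, arXiv:2504.04525.

[Be] S. M. Berman, *Local nondeterminism and local times of Gaussian processes*, Indiana Univ. Math. J. 23 (1973), 69–94.

[BKM] Z. Buczolich, A. Käenmäki, B. Maga, *Level sets of prevalent Weierstrass functions*, arXiv:2507.15591.

[CG] E.-K. Chrontsios-Garitsis, *On the Assouad dimension of Weierstrass function graphs*, arXiv:2608.11145.

[GG] L. Galeati, M. Gubinelli, *Prevalence of ρ-irregularity and related properties*, arXiv:2004.00872.

[GH] D. Geman, J. Horowitz, *Occupation densities*, Ann. Probab. 8 (1980), 1–67.

[HKY] B. R. Hunt, I. Kan, J. A. Yorke, *When Cantor sets intersect thickly*, Trans. Amer. Math. Soc. 339 (1993), 869–888.

[HSY] B. R. Hunt, T. Sauer, J. A. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992), 217–238.

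[Ke] T. Kempton, *Sets of beta-expansions and the Hausdorff measure of slices through fractals*, arXiv:1307.2091.

[Li] P. Liu, *Hausdorff dimension of graphs of Weierstrass-type functions*, arXiv:2612.15169.

[RS] H. Ren, W. Shen, *A dichotomy for the Weierstrass-type functions*, Invent. Math. 226 (2021), 1057–1100.

[Sh] W. Shen, *Hausdorff dimension of the graphs of the classical Weierstrass functions*, Math. Z. 289 (2018), 223–266.
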